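\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Aone}{{\mathbb{A}^1}}
\newcommand{\Pone}{{\mathbb{P}^1}}
\newcommand{\Gm}{{\mathbb{G}_m}}
\newcommand{\Gmp}[1]{{\mathbb{G}_m^{\wedge #1}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\eff}{{\text{eff}}}
\newcommand{\veff}{{\text{veff}}}
\newcommand{\HZ}{H_\mu\ZZ}
\newcommand{\HWZ}{H_W\ZZ}
\newcommand{\tHZ}{\tilde{H}\ZZ}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\map}{\operatorname{map}}
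\newcommand{\on}{\text{ on }}
\newcommand{\ul}{\underline}
\newcommand{\wequi}{\simeq}

\newtheorem{prop}{Proposition}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{thm*}{Theorem}

\title{The Generalized Slices of Hermitian K-Theory\\ over Arbitrary Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the generalized (very effective) slices of the hermitian $K$-theory spectrum $KO$ over every quasi-compact quasi-separated scheme, with no assumption on the prime $2$. The four-periodic pattern known when $2$ is invertible acquires two correction terms supported in characteristic $2$. We identify these terms for schemes of characteristic $2$, where the pattern becomes two-periodic, and for Dedekind schemes. Over a noetherian base they both vanish only if $2$ is invertible. The main step is to show that the very effective cover of $KO$ commutes with arbitrary base change.
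\end{abstract}

\section{Introduction}

Topological $K$-theory can be computed from singular cohomology because its Postnikov layers are known. For algebraic $K$-theory, the Postnikov tower is replaced by Voevodsky's slice filtration of the motivic spectrum $KGL$, whose layers are twists of the motivic cohomology spectrum $\HZ$. By work of Bachmann--Elmanto--Morrow \cite{BEM}, this picture is now available over every quasi-compact quasi-separated (qcqs) scheme $S$.

For the hermitian $K$-theory spectrum $KO$, the appropriate tower is the \emph{generalized slice filtration} $\tilde f_\bullet$ of Spitzweck--{\O}stv{\ae}r \cite{SO}. Write $\tilde s_n$ for its layers, $T = S^1 \wedge \Gm$ for the Tate object, and
\[ A_n = T^{\wedge -n} \wedge \tilde s_n KO. \]
This depends only on $n$ modulo $4$. Over a perfect field of characteristic not $2$, Bachmann \cite[Theorem 16]{Bac} proved that
\begin{equation} \label{eq:classical}
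A_1 \wequi \HZ/2, \qquad A_2 \wequi \HZ, \qquad A_3 \wequi 0,
\end{equation}
and placed $A_0$ in triangles $\HZ/2[1] \to A_0 \to \tHZ$ and $\Gm \wedge \HWZ \to A_0 \to \HZ$. Here $\tHZ$ and $\HWZ$ are generalized and Witt-motivic cohomology. The computation was extended to qcqs schemes on which $2$ is invertible in \cite[Theorem 10.22]{BEM}. Since Calm\`es--Harpaz--Nardin \cite{CHN} have constructed $KO$ over all qcqs schemes, one would like to know the answer in that generality.

There are two reasons to expect a different answer. (1) In characteristic $2$, skew-symmetric forms are symmetric, which forces $A_2 \wequi A_0$. (2) In mixed characteristic, there is a Witt group in odd degree, namely the de Rham invariant $L_1^s(\ZZ) = \ZZ/2$. We show that the whole discrepancy is accounted for by the corresponding two homotopy objects of Witt theory $KW = KO[\eta^{-1}]$. The very effective spectra form the non-negative part of a $t$-structure; denoting its homotopy objects by $\ul\pi_n^\eff$, we put
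\[ \tHZ = \ul\pi_0^\eff KO, \qquad \W_n = \ul\pi_n^\eff KW, \qquad \HWZ = \W_0. \]
Over a perfect field, $\tHZ$ and $\HWZ$ are the spectra of \cite{Bac}.

\begin{thm*}[see Theorems \ref{thm:ko} and \ref{thm:main}]
Let $S$ be any qcqs scheme. The very effective cover $ko = \tilde f_0 KO$ commutes with arbitrary base change. We have $A_3 \wequi 0$, and there are triangles
\begin{gather*}
\Gm \wedge \HWZ \to A_0 \to \HZ, \\
\cone(\W_2/\eta \to \HZ/2) \to A_1 \to \W_1, \\
\HZ \to A_2 \to \W_2.
\end{gather*}
\end{thm*}

The other decomposition of $A_0$ also generalizes, to a triangle $A'[1] \to A_0 \to \tHZ$. The correction terms $\W_1$ and $\W_2$ are supported in characteristic $2$, and in the basic cases we can make them explicit.

\begin{thm*}[see Section \ref{sec:correction}]
Let $i$ be the inclusion of the reduced closed subscheme of points of characteristic $2$. Then we have the following table.
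\begin{center}
\begin{tabular}{l|ccc}
$S$ & $A'$ & $A_1$ & $A_2$ \\
\hline
$2$ invertible & $\HZ/2$ & $\HZ/2$ & $\HZ$ \\
$2$ nilpotent & $0$ & $0$ & $\tHZ$ \\
Dedekind, $2$ a nonzerodivisor & $\HZ/2 \oplus i_*\HZ/2$ & $\HZ/2 \oplus i_*\HWZ$ & $\HZ$
\end{tabular}
\end{center}
If $S$ is noetherian, then \eqref{eq:classical} holds if and only if $2$ is invertible on $S$.
\end{thm*}

For a general base of mixed characteristic, $\W_1$ and $\W_2$ are the top two homotopy objects of a spectrum whose cohomology we express through cdh sheaves of $L$-groups. We do not have a more explicit formula for them in that generality, and we do not compute the boundary maps of the triangles.

\paragraph{Relationship to Other Works.}
The first row of the table is the known case \cite{Bac, BEM}. Kolderup--R\"ondigs--{\O}stv{\ae}r \cite[Theorem 4.1]{KRO} state that \eqref{eq:classical} holds for every scheme essentially smooth over a Dedekind scheme. Our results show that this must be amended whenever there is a point of characteristic $2$. In particular, \cite[Lemma 4.2(2)]{KRO} fails over $\FF_2$, where the form $\langle 1 \rangle$ is skew-symmetric of odd rank. Their formula does describe the layers of a different filtration of $KO$; see the remark after Theorem \ref{thm:main}. Their equivalence $ko/\eta \wequi kgl$ \cite[Theorem 4.3]{KRO}, which goes back to \cite{ARO} over fields of characteristic not $2$, is correct, and we prove it independently over all qcqs schemes.

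R\"ondigs \cite{Ron} studies connective Witt theory over Dedekind domains, and records its two-periodicity over fields of characteristic $2$. Bertizzolo \cite{Ber} proves that Witt $K$-theory is effective over perfect fields of characteristic $2$; for such fields this yields the equivalence $\HWZ/\eta \wequi \HZ/2$ of Proposition \ref{prop:char2}.

Several of our methods are borrowed. The reduction to curves over valuation rings of rank at most one is a strategy of \cite{BEM}. The d\'evissage and surgery arguments adapt those of \cite{CHN} and \cite{CDH3} to non-noetherian valuation rings. The use of rationality to compute a zero slice goes back to Voevodsky \cite{Voe}, and was applied to $KO$ in \cite{Bac, Bac22}.

\paragraph{More about the Proof.}
Modulo $\eta$, base change for $ko$ is governed by the results of \cite{BEM} on $KGL$. The difficulty lies in Witt theory, and the key point is that $L_{-1}^s(V) = 0$ for every valuation ring $V$. The resulting gap in the cdh homotopy sheaves of $KW$ is just wide enough that the cohomology of a curve over a rank one valuation ring cannot cross it. Hence the cdh-local connective cover of $KW$ is again a motivic spectrum. No information about mod $2$ motivic cohomology of positive weight in mixed characteristic is needed.

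\paragraph{Organisation of this Article.}
Section \ref{sec:recollections} lists the results that we quote. In Section \ref{sec:valuation} we compute hermitian $K$-theory of valuation rings. Sections \ref{sec:kw} and \ref{sec:ko} establish base change for the connective cover of $KW$ and the very effective cover of $KO$. We deduce the generalized slices in Section \ref{sec:slices}, and study the correction terms in Section \ref{sec:correction}.

\paragraph{Conventions.}
All schemes are qcqs. We work with $\infty$-categories, grade homologically, and call cofibre sequences triangles. A spectrum is $\le n$ (resp.\ $\ge n$) if its homotopy groups vanish above (resp.\ below) degree $n$. For $E \in \SH(S)$ and an $S$-scheme $X$, we write $E(X) = \map(\mathbf{1}_X, E_X)$. We often use that, for any $t$-structure,
\begin{equation} \label{eq:trunc}
\text{a triangle } E' \to E \to E'' \text{ with } E' \ge 0 \text{ yields a triangle } E' \to E_{\ge 0} \to E''_{\ge 0},
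\end{equation}
and an equivalence $E_{<0} \wequi E''_{<0}$.

\section{Recollections on Motivic Spectra and Hermitian K-Theory}
\label{sec:recollections}

The subcategory $\SH(S)^\veff$ is generated under colimits and extensions by $\Sigma^\infty X_+$ for $X$ smooth over $S$. It is the non-negative part of the \emph{effective $t$-structure}, with truncations $E_{\ge_e n}$. We have $E \le_e n$ if and only if $E(X) \le n$ for all smooth $X$. By definition $\tilde f_n E = T^{\wedge n} \wedge (T^{\wedge -n} \wedge E)_{\ge_e 0}$. Allowing all twists $\Gmp{j}$ of the generators gives the \emph{homotopy $t$-structure}, with truncations $E_{\ge n}$. The ordinary effective covers $f_n$ and slices $s_n$ are exact and preserve colimits.

\begin{enumerate}[(M1)]
\item Essentially smooth base change commutes with $f_n$ and $\tilde f_n$. For a closed immersion $i$ with quasi-compact complement, $i_*$ preserves effective and very effective spectra. Thus $i_*$ is $t$-exact, and $i^!$ preserves the condition $f_0E = 0$. Over $\ZZ$, very effectivity and vanishing can be tested on residue fields \cite[Appendix B]{BH}.
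\item The spectrum $kgl = f_0KGL$ is very effective, and $\HZ := s_0\mathbf{1} \wequi s_0 KGL$. Both commute with arbitrary base change, and $\HZ(X) = R\Gamma_{cdh}(X, \ZZ)$ \cite{BEM}. Hence $\HZ$ lies in the heart and $KGL_{\ge_e 1} = T \wedge kgl$. For $X$ connected and smooth over a Dedekind scheme, $\HZ(X) = \ZZ$ \cite[Theorem B.4]{BH}.
\item Let $k$ be a field. An object of $\SH(k)$ is $\ge 0$ if and only if all its $\Gm$-twists are connective on function fields of smooth $k$-schemes \cite{Mor}, \cite[Theorem 2.3]{Hoy}. Let $k$ be perfect. Then an effective spectrum is very effective if and only if it is connective on such fields \cite[Proposition 4]{Bac}. The functor $\Omega^\infty_s: \SH(k)^\eff \to \SH^{S^1}(k)$ is conservative and preserves $1$-effective objects \cite{Lev, BE}.
\end{enumerate}

We write $KO$ for the ring spectrum called $KQ$ in \cite{CHN}, and $KO^{[n]} = T^{\wedge n} \wedge KO$. The symbols $GW^s$ and $L^s$ refer to homotopy symmetric forms.

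\begin{enumerate}[(K1)]
\item $KO$ commutes with base change and $KO^{[4]} \wequi KO$. There is a triangle $\Gm \wedge KO \xrightarrow{\eta} KO \to KGL \to KO^{[1]}$ formed by the forgetful map, which is a ring map, and the hyperbolic map. For a closed point $i$ of codimension one of a Dedekind scheme, $i^!KO \wequi KO^{[-1]}$ \cite{CHN}. In particular $KW[4] \wequi KW$ and $i^!KW \wequi KW[-1]$.
\item $KO^{[n]}$ and $KW$ represent the $\Aone$-localizations of the Karoubi-localizing versions of $GW^{s,[n]}$ and $L^s$. These versions are finitary Zariski sheaves, whose values with supports are computed by perfect complexes with supports. They agree with $GW^{s,[n]}$ and $L^s$ on idempotent complete categories without negative $K$-groups. The sequence $\Perf(X) \to \Perf(\mathbb{P}^1_X) \to \Perf(X)$, given by pullback and $M \mapsto R\Gamma(M(-1))$, induces a triangle in $L$-theory, where the last term carries a shifted duality \cite{CHN, CDH4}.
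\item There is a natural triangle $K_{hC_2} \to GW \to L$ for Poincar\'e categories \cite{CDH2}. For a ring, the connective cover of genuine symmetric Grothendieck--Witt theory $GW^{gs}$ is the group completion of the groupoid of unimodular symmetric forms \cite{HS}.
\item If a stable category has a bounded $t$-structure for which its duality is $t$-exact, then its groups $L^s_{2m+1}$ vanish, and $L^s_{2m}$ is naturally the Witt group of $(-1)^m$-symmetric forms in the heart; see \cite[Section 1.3]{CDH3} and \cite[Section 5]{CHN}.
\end{enumerate}

Finally, let $\D$ be the category of cdh sheaves of spectra on schemes of finite type over $\ZZ$, with its standard $t$-structure. We extend its objects to all schemes by continuity. Each $E \in \SH(\ZZ)$ defines a sheaf $E(-) \in \D$ \cite{Cis}, which satisfies Milnor excision \cite{EHIK2}.

\begin{enumerate}[(C1)]
\item Evaluation on a henselian valuation ring is $t$-exact, and those of finite rank form a conservative family. If $F \in \D_{\le n}$ then $F(X) \le n$ for all $X$. If $F \in \D_{\ge 0}$ and $X$ has valuative dimension $d$, then $F(X) \ge -d$ \cite[Section 2.4]{EHIK1}.
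\item A sheaf $F \in \D_{\le 0}$ satisfies Milnor excision provided that
\begin{equation} \label{eq:v-excision}
F(V) \wequi F(V_\mathfrak{p}) \times_{F(\kappa(\mathfrak{p}))} F(V/\mathfrak{p})
\end{equation}
for all henselian valuation rings $V$ and all primes $\mathfrak{p}$ \cite[Theorem 3.3.4]{EHIK1}. The rings $V_\mathfrak{p}$ and $V/\mathfrak{p}$ are again henselian.
\item The functor $\iota$ from $\SH(\ZZ)$ to $\Gm$-spectra of $\Aone$-invariant objects of $\D$, which is left adjoint to restriction, is fully faithful. The $n$-th term of $\iota E$ is $(\Gmp{n} \wedge E)(-)$ \cite{Kha}.
\end{enumerate}

\begin{lemm} \label{lemm:eta}
Let $E \in \SH(S)$ with $E/\eta \wequi KGL$. The cofibre of $\Gmp{-n} \wedge E \to E[\eta^{-1}]$ has an exhaustive increasing filtration with layers $KGL[m]$, $m > n$.
\end{lemm}
\begin{proof}
The cofibre of $\eta: \Gmp{-m+1} \wedge E \to \Gmp{-m} \wedge E$ is $\Gmp{-m} \wedge KGL \wequi KGL[m]$.
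\end{proof}

\section{Hermitian K-Theory of Valuation Rings}
\label{sec:valuation}

In this section $V$ is a valuation ring of finite rank with fraction field $F$. Smooth $V$-algebras are coherent, their finitely presented modules are perfect, and their $K$-theory is $\Aone$-invariant \cite[Section 2]{AMM}. Let $Y$ be an open subscheme of a smooth $V$-scheme or of one of its local schemes. Its underlying space is noetherian, and for closed $Z \subset Y$ the category $\Perf_Z(Y)$ has a bounded $t$-structure whose heart consists of the finitely presented sheaves supported on $Z$. Thus $K_{-1}$ of this category vanishes \cite{AGH}. The same applies to $Y \times \mathbb{G}_m^n$, so all negative $K$-groups vanish by Bass' fundamental theorem. By (K2), we may therefore ignore the Karoubi-localizing modification of $L^s$.

\begin{lemm} \label{lemm:A1}
For $X$ smooth and affine over $V$, the map $L^s(X) \to L^s(\mathbb{A}^1_X)$ is an equivalence.
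\end{lemm}
\begin{proof}
The cofibre is a finitary Zariski sheaf on the finite-dimensional noetherian space $X$. By induction on dimension it suffices to show, for each $x \in X$ with local ring $\cO$, that $L^s(\cO \on x) \to L^s(\mathbb{A}^1_\cO \on \mathbb{A}^1_x)$ is an equivalence. Let $y \in \mathbb{P}^1_x$ be the point at infinity. By (K2) there are triangles
\begin{gather*}
L^s(\cO \on x) \to L^s(\mathbb{P}^1_\cO \on \mathbb{P}^1_x) \to L'(\cO \on x), \\
L^s(\mathbb{P}^1_\cO \on y) \to L^s(\mathbb{P}^1_\cO \on \mathbb{P}^1_x) \to L^s(\mathbb{A}^1_\cO \on \mathbb{A}^1_x),
\end{gather*}
where $L'$ is formed with the shifted duality. So it is equivalent to show that $L^s(\mathbb{P}^1_\cO \on y) \to L'(\cO \on x)$ is an equivalence. This map is induced by a $t$-exact functor. On hearts it is the functor $(M, \nu) \mapsto M$, where $M$ is a finitely presented $\cO$-module supported at $x$ and $\nu$ is a nilpotent endomorphism.

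We claim that the duality on $\Perf_y(\mathbb{P}^1_\cO)$ is $t$-exact up to a shift. After localizing $V$, we may assume that $y$ lies over its closed point. Let $\cO'$ be the local ring at $y$. Lift a regular system of parameters of the local ring of the fibre, and, unless $V$ is a field, append an element $\pi \in V$ with $\sqrt{\pi V} = \mathfrak{m}_V$. This gives a regular sequence in $\cO'$, of length $c$ say, with radical the maximal ideal. Hence $\operatorname{Ext}^j(M, \cO') = 0$ for $j < c$ and every $M$ in the heart. Since $V$ has weak dimension at most one, the residue field of $\cO'$ has flat dimension at most $c$. So $M$ has projective dimension at most $c$, which proves the claim. The functor is essentially surjective on hearts, so the duality on its target is $t$-exact up to the same shift.

By (K4), it remains to show that forgetting $\nu$ induces isomorphisms on Witt groups of $\pm$-symmetric forms. The objects with $\nu = 0$ provide a duality-preserving section, so it suffices to show that they generate. We use the sublagrangian reduction of \cite{QSS}. If $\nu^m = 0$ with $m \ge 2$, then $N = \nu^{m-1}M$ is isotropic, and $M$ is Witt equivalent to $N^\perp/N$. The latter is killed by $\nu^{m-1}$, and we conclude by induction.
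\end{proof}

The next lemma is \cite[Theorem 6]{CDH3} in dimension one. That result is stated in terms of global dimension, which may be larger than one for $V$, so we include the argument.

\begin{lemm} \label{lemm:genuine}
The map $L_n^{gs}(V) \to L_n^s(V)$ is an isomorphism for $n \ge 0$.
\end{lemm}
\begin{proof}
Every perfect complex over $V$ is a sum of objects $M[a]$, with $M$ either free or torsion. Give $M[a]$ the weight $a$ in the first case and $a + \frac12$ in the second. Non-zero maps do not lower the weight, and the duality $(-)^\vee$ negates it. We write $X_{>r} \to X$ for the part of weight $>r$.

Let $Q^{gs} \to Q^s$ be the two Poincar\'e structures. By definition, the cofibre at $X$ is $\map(X, \tau_{\le -1}V^{tC_2})$. Hence
\[ \Omega^{\infty+n}Q^{gs}(X) \to \Omega^{\infty+n}Q^s(X) \]
is an equivalence if $X \ge -n$, and an inclusion of components if $X \ge -n-1$.

For surjectivity, let $X \wequi X^\vee[-n]$ be a Poincar\'e object for $Q^s$, and put $Z = X_{>-n/2}$. Since $Z^\vee[-n]$ has weights $<-n/2$, we have $\pi_nQ^s(Z) = 0$, and we can perform surgery on $Z$. The result $\fib(X/Z \to Z^\vee[-n])$ has weights $\le -n/2$, and hence by duality is of pure weight $-n/2$. In particular it is $\ge -n$, so its form lifts to $Q^{gs}$.

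For injectivity, let $X$ be a Poincar\'e object for $Q^{gs}$ with a Lagrangian $Y \to X$ for $Q^s$. Put $Y' = \fib(Y \to X) \wequi Y^\vee[-n-1]$ and $Z = Y'_{>0}$. Since $\pi_{n+1}Q^s(Z) = 0$, we can perform surgery on $Y$ along $Z$, keeping $X$ fixed. This replaces $Y'$ by $\fib(Y'/Z \to Z^\vee[-n-1])$, which has weights $\le 0$. The new Lagrangian is thus $\ge -n-1$, and so its nullhomotopy lifts to $Q^{gs}$.
\end{proof}

\begin{prop} \label{prop:valuation}
\begin{enumerate}[(1)]
\item We have $KGL(V) = K(V)$, $KO(V) = GW^s(V)$ and $KW(V) = L^s(V)$. The connective cover of $KO(V)$ is the group completion of the groupoid of unimodular symmetric forms over $V$.
\item We have $\pi_{-1}KW(V) = 0$, and $\pi_2KW(V) \to \pi_2KW(F)$ is injective. If $2 \in V^\times$ then $\pi_1KW(V) = \pi_2KW(V) = 0$. These statements hold without the assumption of finite rank.
\item If $V$ is a discrete valuation ring of mixed characteristic $(0,2)$, then $\pi_1KW(V) \ne 0$.
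\end{enumerate}
\end{prop}
\begin{proof}
(1) follows from Lemmas \ref{lemm:A1} and \ref{lemm:genuine}, together with (K2) and (K3).

For (2) and (3) we use the localization triangle $L^s(V \on \text{torsion}) \to L^s(V) \to L^s(F)$. By (K4), the odd $L$-groups of $F$ vanish, and $L_2^s(F)$ is $W(F)$ in characteristic $2$ and zero otherwise. Also by (K4), the even homotopy groups of the first term vanish. This gives the injectivity statement. Its groups in degrees $-1$ and $1$ are the Witt groups of symmetric and skew-symmetric linking forms $b: M \times M \to F/V$.

Let $M \ne 0$ have annihilator $aV$. By nondegeneracy there are $x, y \in M$ such that $b(x,y)$ generates $a^{-1}V/V$. Then $b$ is nondegenerate on the span of $x$, of $y$, or of both. By induction, $M$ is an orthogonal sum of blocks $(V/a)^r$ with Gram matrix $a^{-1}U$, where $r \le 2$ and $U \in GL_r(V)$.

If $b$ is symmetric we may choose $U$ symmetric. The block is then, up to sign, the boundary of the form $aU^{-1}$ over $F$. Hence $L^s_{-1}(V) = 0$. If $b$ is skew-symmetric and $2 \in V^\times$, then $b$ is alternating and every block is metabolic. Hence $L_1^s(V) = 0$. An arbitrary valuation ring is a filtered union of valuation rings of finite rank, so (2) extends by continuity.

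In case (3), $L_1^s(V)$ is the Witt group of skew-symmetric linking forms. The form $1/\pi$ on $V/\pi$ is skew-symmetric, and it has odd length, whereas metabolic forms have even length.
\end{proof}

\section{The Connective Cover of Witt Theory}
\label{sec:kw}

Put $\cL = KW(-) \in \D$. By Proposition \ref{prop:valuation}(2) and (C1) we have $\cL_{<0} \in \D_{\le -2}$. For a pointed scheme $Y$ and $F \in \D$, let $\Omega_YF(X) = \fib(F(Y \times X) \to F(X))$. Then $\Omega_\Aone\cL = 0$, and $\Omega_\Gm\cL \wequi \cL$ since $\eta$ is invertible on $KW$.

\begin{lemm} \label{lemm:key}
For $Y = \Aone$ and $Y = \Gm$, the map $\Omega_Y(\cL_{\ge 0}) \to \Omega_Y\cL$ is a connective cover in $\D$.
\end{lemm}
\begin{proof}
Write $P = \cL_{\ge 0}$ and $N = \cL_{<0}$. Since $\Omega_YN \in \D_{\le -2}$, there is a natural map $\gamma: (\Omega_Y\cL)_{<0} \to \Omega_YN$. We must show that it is an equivalence.

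The sheaf $\cL$ satisfies \eqref{eq:v-excision}. As $\pi_{-1}\cL(V) = 0$, the associated Mayer--Vietoris sequence breaks between degrees $0$ and $-1$, so $N$ satisfies \eqref{eq:v-excision} too. By (C2), $N$ satisfies Milnor excision. So does $\Omega_YN$, because $Y$ is affine and flat. The source of $\gamma$ is $0$ or $N$. Thus both sides of $\gamma$ satisfy \eqref{eq:v-excision}, and by (C1) and induction on the rank it suffices to treat henselian valuation rings $V$ of rank at most one. For these we need to show that $\Omega_YP(V)$ is connective.

The scheme $Y_V$ has valuative dimension at most $2$, so $\Omega_YP(V) \ge -2$. Since $\Omega_YN(V) \le -2$, the map
\[ \pi_n\Omega_YP(V) \to \pi_n\Omega_Y\cL(V) \]
is injective for $n = -1, -2$. For $n = -1$ the target is zero. For $n = -2$, the target injects into $\pi_{-2}\Omega_Y\cL(F)$, where $F$ is the fraction field, by Proposition \ref{prop:valuation}(2) and four-periodicity. The composite injection factors through $\pi_{-2}\Omega_YP(F)$, which vanishes since $Y_F$ has dimension one.
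\end{proof}

Let $U_n$ be the smooth $\ZZ$-scheme of invertible symmetric $n \times n$ matrices. Consider the presheaves of groupoids
\[ \mathcal{M} = \coprod_n BGL_n \quad\text{and}\quad \mathcal{M}^s = \coprod_n U_n/GL_n, \]
which classify free modules and unimodular symmetric forms on them. They are $E_\infty$-monoids under direct sum. By Proposition \ref{prop:valuation}(1), the cdh sheafifications of their group completions are $KGL(-)$ and $KO(-)_{\ge 0}$. Recall that the group completion of an $E_\infty$-monoid $\mathcal{M}$, viewed as a connective spectrum, is computed by the bar construction for the free $E_\infty$-monoid monad. In particular,
\begin{equation} \label{eq:bar}
\mathcal{M}^{gp} \text{ is an iterated colimit of the } \Sigma^\infty_+\mathcal{M}^{\times r},\ r \ge 0, \text{ naturally in } \mathcal{M}.
\end{equation}

\begin{lemm} \label{lemm:generation}
We have $KO(-)_{<0} \wequi \cL_{<0}$. Moreover $\cL_{\ge 0}$ lies in the subcategory $\mathcal{G} \subset \D$ generated under colimits and extensions by the $\Sigma^\infty_+X$ with $X$ smooth over $\ZZ$.
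\end{lemm}
\begin{proof}
Finite powers of $\mathcal{M}$ and $\mathcal{M}^s$ are colimits of smooth schemes. By \eqref{eq:bar}, $KGL(-)$ and $KO(-)_{\ge 0}$ therefore lie in $\mathcal{G}$. By Lemma \ref{lemm:eta}, the fibre of $KO(-) \to \cL$ lies in $\mathcal{G} \subset \D_{\ge 0}$. Both claims now follow from \eqref{eq:trunc}.
\end{proof}

Define $kw = KW_{\ge 0}$ and $C = KW_{<0}$ in $\SH(\ZZ)$, using the homotopy $t$-structure. This $t$-structure is invariant under $\Gm \wedge -$, so $\eta$ is invertible on both. We use the same symbols for their pullbacks to any scheme.

\begin{thm} \label{thm:kw}
We have $kw(-) = \cL_{\ge 0}$ and $C(-) = \cL_{<0}$. Hence $C(X) \le -2$ for every scheme $X$, and the connective cover of $KW$ commutes with arbitrary base change.
\end{thm}
\begin{proof}
The terms $\cL_n$ of $\iota KW$ are all equivalent to $\cL$. By Lemma \ref{lemm:key}, their connective covers $P_n$ are $\Aone$-invariant and satisfy $P_n \wequi \Omega_\Gm P_{n+1}$. They thus form a $\Gm$-spectrum $\mathbf{P}$ mapping to $\iota KW$.

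Now $\mathbf{P}$ is the colimit of the $\Gmp{-n} \wedge \Sigma^\infty_\Gm P_n$. Since $\iota$ is fully faithful and preserves colimits, Lemma \ref{lemm:generation} shows that $\mathbf{P} = \iota E$ for some $E \in \SH(\ZZ)_{\ge 0}$. The terms of $\iota(KW/E)$ are the sheaves $(\cL_n)_{<0}$, so $KW/E$ is negative in the homotopy $t$-structure. Thus $E = kw$, and the first statement follows. The others follow from (C1), since pullback preserves connective objects.
\end{proof}

\section{The Very Effective Cover of Hermitian K-Theory}
\label{sec:ko}

Let $R$ be the fibre of $KO \to KW \to C$. It commutes with base change by construction, and
\[ R/\eta \wequi KGL, \qquad R[\eta^{-1}] \wequi kw, \qquad R(-) \wequi KO(-)_{\ge 0}, \]
the last by Lemma \ref{lemm:generation}. Over any base there is a map $c: (f_0R)/\eta \to f_0(R/\eta) = kgl$. Since $\Gm \wedge f_0R = f_1(\Gm \wedge R)$, its cofibre is $s_0(T \wedge R)$.

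\begin{lemm} \label{lemm:field}
Over a perfect field $k$ of any characteristic, $f_0R$ is very effective and $c$ is an equivalence.
\end{lemm}
\begin{proof}
The spectrum $R(F)$ is connective for every field $F$, so the first claim follows from (M3).

For the second, we work with cdh sheaves on schemes of finite type over $k$. Let $\mathcal{N}$ be the localizing subcategory generated by the cofibres of $\Sigma^\infty_+U \to \Sigma^\infty_+X$ and $\Sigma^\infty_+\mathbb{A}^1_X \to \Sigma^\infty_+X$, where $X$ is smooth and $U \subset X$ is dense and open. Each $U_n$ is a dense open subscheme of an affine space, and $(\mathcal{M}^s)^{\times r} \to \mathcal{M}^{\times r}$ is a colimit of projections $U_{n_1} \times \dots \times U_{n_r} \times X \to X$ with $X$ smooth. So by \eqref{eq:bar}, the cofibre of $R(-) \to KGL(-)$ lies in $\mathcal{N}$. This cofibre is $E(-)$, where $E = T \wedge R$.

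The map $e: (f_0E)(-) \to E(-)$ is an equivalence on smooth schemes, so its cofibre is right orthogonal to $\mathcal{N}$. Hence $e$ has a section $\sigma$. The sheaf $(s_0E)(-)$ is also right orthogonal to $\mathcal{N}$, because $\Sigma^\infty X/U$ is $1$-effective by homotopy purity. So the composite
\[ E(-) \xrightarrow{\sigma} (f_0E)(-) \to (s_0E)(-) \]
is null. On smooth schemes $\sigma$ is an equivalence, whence $\Omega^\infty_sf_0E \to \Omega^\infty_ss_0E$ is null. It follows that $\Omega^\infty_ss_0E$ is a retract of $\Omega^\infty_sf_1E[1]$, which is $1$-effective by (M3). But it is also right orthogonal to $1$-effective objects. Thus it vanishes, and $s_0E = 0$ by (M3).
\end{proof}

\begin{thm} \label{thm:ko}
Over every scheme $S$ we have $ko \wequi f_0R$ and $ko/\eta \wequi kgl$. The spectrum $ko$, and more generally $f_nR$ for $n \le 0$, commutes with arbitrary base change.
\end{thm}
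\begin{proof}
Let $\mathcal{T}(S)$ be the localizing subcategory generated by the $T^{\wedge -q} \wedge \HZ$ with $q \ge 1$. By (M2), it is preserved by pullback. On it, $f_0$ vanishes and every $f_n$ commutes with pullback.

Put $D_S = R/f_0R \in \SH(S)$. We first observe that
\begin{equation} \label{eq:tate}
\text{if $c$ is an equivalence over $S$, then } D_S \in \mathcal{T}(S).
\end{equation}
Indeed $(\Gmp{-n} \wedge D_S)(X) = 0$ for all $n \ge 0$ and smooth $X$, so $D_S[\eta^{-1}] = 0$. Hence $D_S[1]$ has an exhaustive filtration with layers $\Gmp{-m} \wedge D_S/\eta$, $m \ge 1$. Under our hypothesis $D_S/\eta = KGL/kgl$, which lies in $\mathcal{T}(S)$.

Next we show that $f_0R \in \SH(\ZZ)$ pulls back to $f_0R$ on each residue field. For $\QQ$ this is (M1). Let $i$ and $j$ be the closed and generic points of $\Spec \ZZ_{(p)}$. If $E \in \SH(\ZZ_{(p)})$ satisfies $f_0E = 0$, then $f_0i^!E = 0$, so the triangle $i^!E \to i^*E \to i^*j_*j^*E$ gives
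\begin{equation} \label{eq:glue}
f_0i^*E \wequi f_0i^*j_*j^*E.
\end{equation}
Taking $E = T^{\wedge -q} \wedge \HZ$, we see that the colimit-preserving functor $f_0i^*j_*$ vanishes on $\mathcal{T}(\QQ)$. Now take $E = D_{\ZZ_{(p)}}$. Then $j^*E = D_\QQ$ lies in $\mathcal{T}(\QQ)$ by Lemma \ref{lemm:field} and \eqref{eq:tate}. So \eqref{eq:glue} gives $f_0i^*E = 0$, as required.

By Lemma \ref{lemm:field} and (M1), it follows that over $\ZZ$ the spectrum $f_0R$ is very effective and $c$ is an equivalence. Hence $D_\ZZ \in \mathcal{T}(\ZZ)$. Consequently $f_nR$ commutes with base change from $\ZZ$ for all $n \le 0$. In particular, over any $S$ the spectrum $f_0R$ is very effective and $(f_0R)/\eta \wequi kgl$. Finally, the cofibre of $f_0R \to f_0KO$ is $f_0C$, which is $\le_e -2$ by Theorem \ref{thm:kw}. So $f_0R = ko$.
\end{proof}

\section{The Generalized Slices}
\label{sec:slices}

Fix a scheme $S$. By Lemma \ref{lemm:eta} applied to $R$, the spectrum $f_0kw$ is very effective. Since $C \le_e -2$, we get $f_0kw = KW_{\ge_e 0}$ and
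\begin{equation} \label{eq:W}
\ul\pi_n^\eff C = \W_n \text{ for } n < 0, \qquad \W_{-1} = 0, \qquad \W_{n+4} \wequi \W_n.
\end{equation}

\begin{lemm} \label{lemm:slices-R}
We have $s_0R \wequi \HZ$, $s_{-1}R \wequi 0$, $s_{-2}R \wequi T^{\wedge -2} \wedge \HZ$ and $s_{-3}R \wequi T^{\wedge -3} \wedge \HZ/2$.
\end{lemm}
\begin{proof}
From $R/\eta \wequi KGL$ we obtain triangles $s_qR \to T^{\wedge q} \wedge \HZ \to T \wedge s_{q-1}R$. We have $s_{-1}R = 0$ because $c$ is an equivalence. The triangles for $q = 0$ and $q = -1$ then identify $s_0R$ and $s_{-2}R$.

Under this identification, the first map of the triangle for $q = -2$ is a twist of the zero slice of $KGL \to KO^{[2]} \to KGL$, the hyperbolic map followed by the forgetful map. This sends $1$ to $\pm[\cO \oplus \cO[2]] = \pm 2$. An endomorphism of $\HZ = s_0\mathbf{1}$ is determined by its value on the unit, so the map is $\pm 2$.
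\end{proof}

\begin{thm} \label{thm:main}
Let $S$ be a qcqs scheme. Then $\tilde s_nKO \wequi T^{\wedge n} \wedge A_n$, where $A_n$ depends only on $n$ modulo $4$, and $A_3 \wequi 0$. There are a map $\rho: \W_2/\eta \to \HZ/2$ and triangles
\begin{gather*}
\Gm \wedge \HWZ \to A_0 \to \HZ, \\
\cone(\rho) \to A_1 \to \W_1, \\
\HZ \to A_2 \to \W_2.
\end{gather*}
Moreover there is a triangle $A'[1] \to A_0 \to \tHZ$, where $A'$ has a finite filtration whose layers, beginning with the subobject, are $\HZ/2$, $(\W_2/\eta)[1]$ and $\W_1/\eta$.
\end{thm}
\begin{proof}
Periodicity is clear from (K1).

\emph{The cases $n = -1, -2, -3$.} By Theorem \ref{thm:ko} and Lemma \ref{lemm:slices-R}, $f_nR$ lies in $T^{\wedge n} \wedge \SH(S)^\veff$ for $-3 \le n \le 0$. So \eqref{eq:trunc} gives compatible triangles
\begin{equation} \label{eq:compare}
f_nR \to \tilde f_nKO \to \tilde f_nC \qquad (-3 \le n \le 0),
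\end{equation}
and hence triangles $s_nR \to \tilde s_nKO \to \tilde s_nC$ for $n = -1, -2, -3$.

Since $\eta$ is invertible on $C$, we have $\tilde f_nC = T^{\wedge n} \wedge (C[-n])_{\ge_e 0}$. By \eqref{eq:W},
\[ \tilde f_0C = \tilde f_{-1}C = 0, \qquad \tilde f_{-2}C = T^{\wedge -2} \wedge \W_2, \qquad \tilde f_{-3}C = T^{\wedge -3} \wedge Y, \]
where $Y$ sits in a triangle $\W_2[1] \to Y \to \W_1$. This settles $A_3$ and $A_2$. By naturality of $\eta$, the map $\tilde f_{-2}C \to \tilde f_{-3}C$ is a twist of
\[ \Gm \wedge \W_2[1] \xrightarrow{\eta} \W_2[1] \to Y. \]
So $A_1$ has a filtration with layers $\HZ/2$, $(\W_2/\eta)[1]$ and $\W_1$. We let $\rho$ be the attaching map between the first two.

\emph{The first triangle for $A_0$.} Since $s_0ko = \HZ$, we have a triangle $f_1R/\tilde f_1KO \to A_0 \to \HZ$. Put $E = \Gmp{-1} \wedge KO$. The spectrum $f_0(\Gmp{-1} \wedge R)$ is an extension of $kgl[1]$ by $ko$, so it is very effective. Its cofibre in $f_0E$ is $f_0C \le_e -2$. Hence $f_1R = \Gm \wedge E_{\ge_e 0}$. By definition $\tilde f_1KO = \Gm \wedge E_{\ge_e 1}$. The quotient is $\Gm \wedge \ul\pi_0^\eff E$, and $\ul\pi_0^\eff E \wequi \W_0$ by Lemma \ref{lemm:eta}.

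\emph{The second triangle for $A_0$.} We have $\tilde f_1KO \ge_e 1$, so the triangle exists with $A'[1] = KO_{\ge_e 1}/\tilde f_1KO$. Put $G = \tilde f_0KO^{[-1]}$, so that $\tilde f_1KO = T \wedge G$, and consider the triangle
\[ KO[-1] \xrightarrow{\eta} KO^{[-1]} \to KGL \xrightarrow{h} KO. \]
The map $\ul\pi_0^\eff(h): \HZ \to \tHZ$ is a monomorphism, because its composite with the forgetful map is $\pm 2$. So $G \to KGL$ lifts to $KGL_{\ge_e 1} = T \wedge kgl$. The fibre of this lift is very effective, and its cofibre in $KO[-1]$ is $\le_e -1$. Thus the fibre is $KO_{\ge_e 1}[-1]$, and we find that
\[ A' \wequi \fib(G/\eta \to T \wedge kgl). \]
Let $R' = T^{\wedge 3} \wedge R$. Identifying $KO^{[3]}$ with $KO^{[-1]}$, the triangle \eqref{eq:compare} for $n = -3$ reads $f_0R' \to G \to Y$. We have $f_1R'/(\Gm \wedge f_0R') = f_1(R'/\eta) = T \wedge kgl$, which gives a triangle
\[ T \wedge kgl \to (f_0R')/\eta \to s_0R' = \HZ/2. \]
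The composite $T \wedge kgl \to (f_0R')/\eta \to G/\eta \to T \wedge kgl$ is a map over $KGL$, hence the identity. So $A'$ is the cofibre of $T \wedge kgl \to G/\eta$, and it sits in a triangle $\HZ/2 \to A' \to Y/\eta$. This concludes the proof.
\end{proof}

\paragraph{Remark.}
Put $F^{4m+n} = T^{\wedge 4m} \wedge f_nR$ for $-3 \le n \le 0$. By \eqref{eq:compare} this defines a filtration of $KO$ which maps to the generalized slice filtration. By Theorem \ref{thm:ko} it commutes with arbitrary base change, and by Lemma \ref{lemm:slices-R} its layers in degrees $1, 2, 3$ modulo $4$ follow the pattern \eqref{eq:classical} over every scheme. The two filtrations always agree in degrees $0$ and $3$ modulo $4$. They agree in all degrees precisely when $\W_1 = \W_2 = 0$.

\section{The Correction Terms $\W_1$ and $\W_2$}
\label{sec:correction}

Let $B$ be the cofibre of $kw[4] \wequi KW_{\ge 4} \to kw$. It commutes with base change, and $\eta$ is invertible on it. By \eqref{eq:W}, $f_0B$ has exactly the homotopy objects $\W_0, \W_1, \W_2$. By Theorem \ref{thm:kw}, for every scheme $X$ we have
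\begin{equation} \label{eq:B}
B(X) = R\Gamma_{cdh}(X, \tau_{[0,2]}\cL),
\end{equation}
and the stalks of $\cL$ are the $L$-spectra described in Proposition \ref{prop:valuation}.

\begin{prop} \label{prop:vanishing}
\begin{enumerate}[(1)]
\item If $2$ is invertible on $S$, then $\W_1 = \W_2 = 0$.
\item If $S$ is regular noetherian and $2$ is a nonzerodivisor, then $\W_2 = 0$. Thus $A_2 \wequi \HZ$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By \eqref{eq:B} and Proposition \ref{prop:valuation}(2), $B(X) \le 0$ for all $\ZZ[1/2]$-schemes $X$.

(2) Let $X$ be smooth over $S$ and $b \in \pi_2B(X)$. This is a section of the cdh sheaf $\pi_2\cL$, so it suffices to show that it vanishes on henselian valuation rings over $X$. By the injectivity in Proposition \ref{prop:valuation}(2), it even suffices to treat the residue fields $\kappa(x)$ of $X$. A regular system of parameters at $x$ yields a valuation ring $V$ dominating $\cO_{X,x}$, with the same fraction field and the same residue field. The fraction field has characteristic not $2$, so $\pi_2\cL(V^h) = 0$. Hence $b$ vanishes on $\kappa(x)$.
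\end{proof}

\begin{prop} \label{prop:char2}
Suppose that $2$ is nilpotent on $S$. Then
\[ \tilde s_nKO \wequi \begin{cases} T^{\wedge n} \wedge \tHZ & n \text{ even}, \\ 0 & n \text{ odd}. \end{cases} \]
Moreover $\W_1 = 0$, $\W_2 \wequi \HWZ$ and $\HWZ/\eta \wequi \HZ/2$. The whole generalized slice filtration of $KO$ commutes with base change between such schemes.
\end{prop}
\begin{proof}
By nil-invariance of $\SH$ we may assume that $S$ is an $\FF_2$-scheme. Over $\FF_2$, the skew-symmetric form $\langle 1 \rangle$ defines a class $\alpha \in \pi_0KO^{[2]}(\FF_2)$ which maps to a unit in $KGL$. The rank map $GW_0^s(\FF_2) \to \ZZ$ is an isomorphism, so $\alpha^2$ is the periodicity element up to sign. Hence $\alpha$ is invertible, and $KO^{[2]} \wequi KO$.

It follows that $A_1 \wequi A_3 \wequi 0$, $A_0 \wequi A_2$ and $\W_{n+2} \wequi \W_n$. By Theorem \ref{thm:main}, $A_2$ lies in the heart, so $A_0 \wequi \tHZ$. Since $A_1 = \W_1 = 0$, the map $\rho$ is an equivalence. The last claim follows from Theorem \ref{thm:ko}, as each $\tilde f_nKO$ is a twist of $ko$.
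\end{proof}

\begin{prop} \label{prop:dedekind}
Let $S$ be a Dedekind scheme on which $2$ is a nonzerodivisor, and let $i: Z \to S$ be the reduced closed subscheme of points of characteristic $2$. Then $\W_1 \wequi i_*\HWZ$ and $\W_2 = 0$, and
\[ A_1 \wequi \HZ/2 \oplus i_*\HWZ, \qquad A_2 \wequi \HZ, \qquad A' \wequi \HZ/2 \oplus i_*\HZ/2. \]
The same holds after any essentially smooth base change.
\end{prop}
\begin{proof}
The last sentence follows from (M1). Note that $Z$ is a finite union of spectra of fields. Consider the triangle $i^!kw \to i^!KW \to i^!C$. Its middle term is $KW[-1]$ by (K1), and its last term is $\le -2$ in the homotopy $t$-structure by Theorem \ref{thm:kw}.

Let $X_0$ be connected and smooth over $Z$. After shrinking, it lifts to a smooth $S$-scheme. Let $V$ be the henselian local ring of the lift at the generic point of $X_0$. This is a discrete valuation ring, with fraction field $F$ say. The value of $i^!kw$ on the function field of $X_0$ is $\fib(kw(V) \to kw(F))$, which is $\ge -1$ by Theorem \ref{thm:kw}. Since $\eta$ is invertible, (M3) gives $i^!kw \ge -1$. Therefore $i^!kw = (KW[-1])_{\ge -1}$, and consequently $i^!B \wequi B[-1]$.

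Let $j$ be the complement of $i$. Then $j_*j^*B \le_e 0$ by Proposition \ref{prop:vanishing}(1). Using (M1) and Proposition \ref{prop:char2} we obtain
\[ B_{\ge_e 1} \wequi i_*\big((i^!B)_{\ge_e 1}\big) \wequi i_*\HWZ[1]. \]
This identifies $\W_1$ and $\W_2$. Theorem \ref{thm:main} now gives $A_2 \wequi \HZ$, and exhibits $A_1$ and $A'$ as extensions of $i_*\HWZ$ and $i_*\HZ/2$, respectively, by $\HZ/2$. By (M2), $\HZ(X) \wequi \HZ(X \setminus X_Z)$ for $X$ smooth over $S$, that is, $f_0i^!\HZ = 0$. So both extensions split.
\end{proof}

In particular, neither $\tilde s_1KO$ nor $\tilde s_2KO$ commutes with base change along $\Spec\FF_2 \to \Spec\ZZ$. We conclude by showing that over a noetherian base, correction terms are unavoidable.

\begin{prop} \label{prop:sharp}
For a noetherian scheme $S$ the following are equivalent:
\begin{enumerate}[(1)]
\item $2$ is invertible on $S$;
\item $\W_1 = \W_2 = 0$;
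\item $A_1 \wequi \HZ/2$ and $A_2 \wequi \HZ$.
\end{enumerate}
\end{prop}
\begin{proof}
We already know that (1) implies (2), and that (2) implies (3).

Assume (3). Since $f_1\HZ = 0$, Theorem \ref{thm:main} gives $f_1\W_2 = 0$. The cofibre of $\W_2[2] \to B$ is $\le_e 1$, and remains so after smashing with $\Gmp{-1}$. For smooth $X$ we thus get
\[ \pi_2B(X) \cong \pi_2(\Gmp{-1} \wedge B)(X) \cong \pi_0(\Gmp{-1} \wedge \W_2)(X) = 0. \]
Hence $\W_2 = 0$. Theorem \ref{thm:main} now gives $f_1\W_1 = 0$, and the same argument one degree lower shows that $\W_1 = 0$. This proves (2).

Assume (2), and suppose that $2$ is not invertible. Let $x$ be a generic point of the vanishing locus of $2$. Let $\cO$ be the reduction of the henselian local ring at $x$, and $k$ its residue field. Then $\dim\cO \le 1$, and $B(\cO) \le 0$ by continuity and nil-invariance. If $\dim\cO = 0$, then $\pi_2B(\cO) = W(k) \ne 0$, a contradiction.

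If $\dim\cO = 1$, then by the Krull--Akizuki theorem the normalization $\tilde\cO$ is a finite product of henselian discrete valuation rings, each of mixed characteristic $(0,2)$. Let $\tilde k$ be the product of their residue fields. As $\tilde\cO$ is a filtered colimit of finite birational extensions of $\cO$, cdh descent and continuity give an exact sequence
\[ \pi_1B(\cO) \to \pi_1B(\tilde\cO) \oplus \pi_1B(k) \to \pi_1B(\tilde k) = 0. \]
By Proposition \ref{prop:valuation}(3), $\pi_1B(\tilde\cO) \ne 0$. So $\pi_1B(\cO) \ne 0$, again a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARO} A. Ananyevskiy, O. R\"ondigs and P. A. {\O}stv{\ae}r. On very effective hermitian $K$-theory. arXiv:1712.01349.

\bibitem{AGH} B. Antieau, D. Gepner and J. Heller. $K$-theoretic obstructions to bounded $t$-structures. \emph{Invent. Math.} 216 (2019).

\bibitem{AMM} B. Antieau, A. Mathew and M. Morrow. The $K$-theory of perfectoid rings. arXiv:2203.06472.

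\bibitem{Bac} T. Bachmann. The generalized slices of Hermitian $K$-theory. \emph{J. Topol.} 10 (2017). arXiv:1610.01346.

\bibitem{Bac22} T. Bachmann. The very effective covers of $KO$ and $KGL$ over Dedekind schemes. \emph{J. Eur. Math. Soc.}

\bibitem{BE} T. Bachmann and E. Elmanto. Voevodsky's slice conjectures via Hilbert schemes. \emph{Algebr. Geom.} 8 (2021).

\bibitem{BEM} T. Bachmann, E. Elmanto and M. Morrow. $\mathbb{A}^1$-invariant motivic cohomology of schemes. arXiv:2508.09915.

\bibitem{BH} T. Bachmann and M. Hoyois. Norms in motivic homotopy theory. \emph{Ast\'erisque} 425 (2021).

\bibitem{Ber} G. Bertizzolo. On the Morel structure conjecture. arXiv:2607.08905.

\bibitem{CDH2} B. Calm\`es, E. Dotto, Y. Harpaz, F. Hebestreit, M. Land, K. Moi, D. Nardin, T. Nikolaus and W. Steimle. Hermitian $K$-theory for stable $\infty$-categories II: Cobordism categories and additivity. arXiv:2009.07224.

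\bibitem{CDH3} B. Calm\`es et al. Hermitian $K$-theory for stable $\infty$-categories III: Grothendieck--Witt groups of rings. arXiv:2009.07225.

\bibitem{CDH4} B. Calm\`es et al. Hermitian $K$-theory for stable $\infty$-categories IV: Karoubi--Grothendieck--Witt theory. arXiv:2611.13248.

\bibitem{CHN} B. Calm\`es, Y. Harpaz and D. Nardin. A motivic spectrum representing hermitian $K$-theory. arXiv:2402.15136.

\bibitem{Cis} D.-C. Cisinski. Descente par \'eclatements en $K$-th\'eorie invariante par homotopie. \emph{Ann. of Math.} 177 (2013).

\bibitem{EHIK1} E. Elmanto, M. Hoyois, R. Iwasa and S. Kelly. Cdh descent, cdarc descent, and Milnor excision. arXiv:2002.11647.

\bibitem{EHIK2} E. Elmanto, M. Hoyois, R. Iwasa and S. Kelly. Milnor excision for motivic spectra. arXiv:2004.12098.

\bibitem{HS} F. Hebestreit and W. Steimle. Stable moduli spaces of hermitian forms. arXiv:2103.13911.

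\bibitem{Hoy} M. Hoyois. From algebraic cobordism to motivic cohomology. \emph{J. Reine Angew. Math.} 702 (2015).

\bibitem{Kha} A. A. Khan. The cdh-local motivic homotopy category. arXiv:2310.13372.

\bibitem{KRO} H. Kolderup, O. R\"ondigs and P. A. {\O}stv{\ae}r. Hermitian $K$-theory and Milnor--Witt motivic cohomology over $\mathbb{Z}$. arXiv:2509.16404.

\bibitem{Lev} M. Levine. The homotopy coniveau tower. \emph{J. Topol.} 1 (2008).

\bibitem{Mor} F. Morel. The stable $\mathbb{A}^1$-connectivity theorems. \emph{$K$-Theory} 35 (2005).

\bibitem{QSS} H.-G. Quebbemann, W. Scharlau and M. Schulte. Quadratic and Hermitian forms in additive and abelian categories. \emph{J. Algebra} 59 (1979).

\bibitem{Ron} O. R\"ondigs. The zeroth stable homotopy groups of motivic spheres over the integers. arXiv:2610.03069.

\bibitem{SO} M. Spitzweck and P. A. {\O}stv{\ae}r. Motivic twisted $K$-theory. \emph{Algebr. Geom. Topol.} 12 (2012).

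\bibitem{Voe} V. Voevodsky. A possible new approach to the motivic spectral sequence for algebraic $K$-theory. \emph{Contemp. Math.} 293 (2002).

\end{thebibliography}

\end{document}
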